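\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{On random matrix asymptotics of nested coalescents with multiple collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the nested $\Lambda$-coalescent with $n$ particles
and $k$ levels, in which blocks of one level may collide only when they
lie in the same block of the preceding level. For every coalescent with
dust and a finite second logarithmic moment we prove that the absorption
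times of the levels, centered and scaled, converge jointly to the largest
eigenvalues of the corners of a matrix from the Gaussian unitary
ensemble. The known normal limit for a single coalescent is the case of a
$1\times1$ matrix. If $k$ grows with $n$, almost as fast as
$(\log n)^{3/7}$, we obtain the Tracy--Widom law and the Airy process
for a class of measures that includes all beta-coalescents with dust. The
proofs rest on a two-sided comparison of the number of blocks with
directed percolation across independent subordinators. We also treat
stable regimes, levels with different measures, and a nearly star-shaped
coalescent whose absorption time is asymptotically the largest eigenvalue
of a Wishart matrix.
\end{abstract}

\section{Introduction}\label{intro}

A coalescent with multiple collisions, or $\Lambda$-coalescent
\cite{Pit,Sag}, is a Markov process on the partitions of
$[n]=\{1,\ldots,n\}$ in which any given $l$ out of $m$ blocks unite at
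rate
\begin{equation}\label{rates}
\int_{(0,1)}x^l(1-x)^{m-l}\,\nu(\dd x),\qquad 2\le l\le m.
\end{equation}
Here $\nu(\dd x)=x^{-2}\Lambda(\dd x)$ is the {\it characteristic
measure}. In many genealogical problems the lineages are confined to the
branches of another random tree: genes are carried by species, parasites
by hosts, and the genes of parasites by both. This leads to the {\it
nested coalescent}, a sequence of partition-valued processes
$\Pi^1,\Pi^2,\ldots$ in which $\Pi^j(t)$ refines $\Pi^{j-1}(t)$. By
convention, $\Pi^0(t)$ has the single block $[n]$. We call the blocks of
$\Pi^j$ blocks {\it of level} $j$, and those contained in a given block
of level $j-1$ its {\it children}. At time $0$ all blocks of levels
$j\ge1$ are singletons. The children of each block of level $j-1$ merge,
independently for different parents, at the rates (\ref{rates}) with
$\nu=\nu_j$. With two levels this is the multispecies $\Lambda$-coalescent
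of Blancas, Duchamps, Lambert and Siri-J\'egousse \cite{BDLS}, started
from one gene in each of $n$ species.

Let $N_k(t)$ be the number of blocks of level $k$. The {\it absorption
time}
$$\tau_{n,k}=\inf\{t\ge0:N_k(t)=1\}$$
is the age of the most recent common ancestor at that level. Our main
result (Theorem \ref{fixed}) says that, if all levels have the same
measure, with dust and a finite second logarithmic moment, then
\begin{equation}\label{headline}
\Big(\frac{\tau_{n,1}-b_n}{a_n},\ldots,\frac{\tau_{n,k}-b_n}{a_n}\Big)
\ \Rightarrow\ (G_1,\ldots,G_k),\qquad n\to\infty,
\end{equation}
with explicit $a_n$ and $b_n$. Here $G_j$ is the largest eigenvalue of
the upper left $j\times j$ corner of a matrix from the Gaussian unitary
ensemble (GUE). Theorem \ref{many} lets $k$ tend to infinity and gives
Tracy--Widom fluctuations, with the Airy process describing the
dependence on the level. As far as we know, these laws have not appeared
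before as limits for absorption times of exchangeable coalescents.

The ordinary coalescent, $k=1$, has been studied in detail, and the
measures $\nu(\dd x)=c\,x^{a-3}(1-x)^{b-1}\dd x$ illustrate what is
known. For $0<a<1$ the times $\tau_{n,1}$ stay bounded \cite{Schw}, and
for $a=b=c=1$ the difference $\tau_{n,1}-\log\log n$ has a Gumbel limit
\cite{GolMar}. For finite $\nu$, which includes $a>2$, Gnedin, Iksanov
and M\"ohle \cite{GIM} reduced the problem to the passage of one
subordinator over the level $\log n$, and obtained normal, stable and
Mittag-Leffler limits. The reduction was extended in \cite{GIMa} to a
class of infinite measures covering $a>1$. Kersting and Wakolbinger
\cite{KW}, using a drift correction from \cite{KSW}, proved asymptotic
normality for all coalescents with dust and a finite second logarithmic
moment. Their theorem is the case $k=1$ of (\ref{headline}), and we use
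their centering. For $k=2$ earlier work has concentrated on coming down
from infinity: a criterion is given in \cite{BDLS}, and the speed for the
nested Kingman coalescent was found in \cite{BRSS,LamSch}.

The mechanism behind (\ref{headline}) is as follows. A particle joins
particle $1$ first at level $1$, then at level $2$, and so on. Given the
times and sizes of the collision events, the probability that it waits at
level $j$ throughout a time interval is roughly $e^{-\Delta}$, where
$\Delta$ is the increment of a subordinator $S_j$ over that interval.
Among $n$ particles every schedule of waiting whose total cost is below
$\log n$ is realized. The last particle therefore follows the cheapest
schedule, which solves a directed percolation problem. Two effects
complicate this picture. Particles also collide with each other while
they wait, and, when $\nu$ is infinite, events that involve only one
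block produce a drift which can exceed the fluctuations. Section
\ref{trunk} controls both.

After that reduction we rely on known results. Brownian directed
percolation goes back to Glynn and Whitt \cite{GlyWhi}, and its relation
to the GUE to \cite{Bar,GTW}. The passage to a growing number of lines by
strong approximation is the method of \cite{BaiSui,BodMar}; see also
\cite{ABC,McKZha}. Our argument is related in spirit to the work of
Barraquand and Corwin \cite{BarCor}, who found the Tracy--Widom law for
the extreme one of many non-interacting walkers in a common random
environment.

Throughout, the $\nu_j$ are non-zero measures on $(0,1)$ such that
\begin{itemize}
\item[(i)] only finitely many of them are distinct,
\item[(ii)] each satisfies the {\it dust condition}
$\int_{(0,1)}x\,\nu_j(\dd x)<\infty$.
\end{itemize}
We put $p=\max_j\int x\,\nu_j(\dd x)$ and
$\lambda=\min_j\int x^2\,\nu_j(\dd x)$. Constants $C,C_0$ depend only on
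these measures, and $C$ may change from line to line.

\section{The trunk and a percolation problem}\label{trunk}

We use a version of the Poisson construction from \cite{Pit}. The least
element of a block is its {\it leader}. For $j\ge1$ and $l\in[n]$ let
$\cP_{j,l}$ be independent Poisson processes of points $(s,x,\xi)$. The
time $s$ and the {\it size} $x$ have intensity $\dd s\,\nu_j(\dd x)$.
Given $x$, the marks $\xi_1,\ldots,\xi_n$ are independent, each being
`head' with probability $x$ and `tail' otherwise. A point of $\cP_{j,l}$
has an effect only if $l$ leads a block of level $j-1$ just before time
$s$. In that case each child of this block receives the mark of its
leader, and the children marked `head' merge. Points with at least one
`head' arrive at a finite rate, so the process is well defined.

The block of level $j$ containing particle $1$ is the {\it trunk} of
level $j$. Points of $\cP_{j,1}$ are called {\it $j$-events}; they act on
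the children of the trunk of level $j-1$. Let $e_j(i)$ be the time at
which particle $i$ enters the trunk of level $j$, so that
$0=e_0(i)\le e_1(i)\le\cdots$ and $\tau_{n,k}=\max_ie_k(i)$. Summing
$-\log(1-x)$ over the $j$-events up to time $t$ defines independent
subordinators $S_j(t)$.

For a function $\varphi$ and an interval $I=(\alpha,\beta]$ we write
$\varphi(I)=\varphi(\beta)-\varphi(\alpha)$, with $\varphi(I)=0$ if $I$
is empty. For $\varphi=(\varphi_1,\varphi_2,\ldots)$ define
$$
L_k(\varphi;t)=\sup_{0=s_0\le s_1\le\cdots\le s_k=t}\
\sum_{j=1}^k\varphi_j\big((s_{j-1},s_j]\big).
$$
The cost of the cheapest schedule is $F_k(t)=-L_k(-S;t)$. As in
\cite{KSW}, the drift is expressed through
$$
f_j(y)=\int_{(0,1)}\frac{1-(1-x)^{e^y}}{e^y}\,\nu_j(\dd x),\qquad y\ge0.
$$
The integrand decreases in $y$, and $f_j$ decreases from
$f_j(0)=\int x\,\nu_j(\dd x)$ to $f_j(\infty):=0$.

The first lemma turns information on $N_k$ into information on
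$\tau_{n,k}$.

\begin{lemma}\label{invert}
Let $k$, $t$ and $c$ depend on $n$, with $c/k\to\infty$. Suppose that
$\log N_k(t)=c\,(\zeta_n^++o_P(1))$ for some random variables $\zeta_n$.
Then, for every $\varepsilon>0$,
$$
\mmp(\zeta_n>\varepsilon,\ \tau_{n,k}\le t)\to0,\qquad
\mmp(\zeta_n\le0,\ \tau_{n,k}>t+\varepsilon c)\to0.
$$
\end{lemma}
\begin{proof}
The first relation holds because $\tau_{n,k}\le t$ means
$\log N_k(t)=0$. Two children of the same block merge at rate at least
$\lambda$. Hence, given the history up to time $t$, each $(e_k(i)-t)^+$
is stochastically smaller than a sum of $k$ independent exponential
variables with rate $\lambda$. It suffices to follow one particle from
each block of $\Pi^k(t)$, so the conditional probability of
$\tau_{n,k}>t+\varepsilon c$ is at most
$N_k(t)2^ke^{-\lambda\varepsilon c/2}$. This gives the second relation.
\end{proof}

In the rest of this section $n\ge2$, $t$ exceeds a sufficiently large
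constant, $1\le k\le t$, and $h=\lceil C_0\log t\rceil$ with $C_0\ge2$
sufficiently large. A {\it route} $\pi$ is a sequence of integers
$0=s_0\le s_1\le\cdots\le s_{k-1}$, completed by $s_k=\infty$. It is {\it
spaced} if $s_j-s_{j-1}\ge h$ for all $j$. To a route we attach the
intervals
$$
I_j^-=\big(s_{j-1}+h,\ (s_j\wedge t)-h\big],\qquad
I_j^+=\big(s_{j-1},\ (s_j+h)\wedge t\big],\qquad 1\le j\le k.
$$
Routes with the same intervals are identified, so there are at most
$(t+2)^k$ of them. Let $y:[0,t]\to[2\log t,\infty)$ be a deterministic
continuous function, to be chosen later. The costs of $\pi$ after time
$s$ are
$$
A_\pi^\pm(s)=\sum_{j=1}^k\Big(S_j\big(I_j^\pm\cap(s,t]\big)
-\int_{I_j^\pm\cap(s,t]}f_j(y(u))\,\dd u\Big),\qquad 0\le s\le t.
$$

Call a $j$-event {\it large} if $x>1/t$ and {\it small} otherwise. Large
$j$-events occur at rate at most $pt$. Let $\cE$ be the $\sigma$-field
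generated by the times, the sizes and the marks $\xi_1$ of all large
$j$-events, $j\le k$. We shall condition on $\cE$ and average over
everything else. This conditioning does not affect the small events or
the processes $\cP_{j,l}$ with $l\ge2$, and the marks
$\xi_2,\ldots,\xi_n$ of a large event of size $x$ remain independent with
probability $x$ of `head'.

Put $q_j=\int_{(0,1/t]}x\,\nu_j(\dd x)$, so that $q_j\le\min(\lambda,1)$
for large $t$. Let $\tilde S_j(s)$ be $q_js$ plus the contribution of the
large events to $S_j(s)$. Define $\tilde A^\pm_\pi$ like $A^\pm_\pi$,
with $\tilde S_j$ in place of $S_j$; these costs are $\cE$-measurable.
The process $\exp(\tilde S_j-S_j)$ is a martingale with mean one. The
process $\exp(S_j-\tilde S_j)$ is a submartingale whose mean at time $t$
is $\exp\big(t\int_{(0,1/t]}x^2(1-x)^{-1}\nu_j(\dd x)\big)\le e^{2p}$. By
Doob's inequality, outside an event of probability at most
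$Cke^{-h}\le C/t$ we have $|S_j-\tilde S_j|\le h$ on $[0,t]$ for all
$j\le k$, and therefore
\begin{equation}\label{tilde}
|A_\pi^\pm(s)-\tilde A_\pi^\pm(s)|\le2kh\qquad\text{for all $\pi$ and $s$}.
\end{equation}

\begin{lemma}\label{upper}
With probability at least $1-C/t$,
$$
\log(N_k(t)-1)\le\max_\pi\,\max\Big\{\log n-A^-_\pi(0),\
\sup_{s\le t}\big(y(s)-A^-_\pi(s)\big)\Big\}+Ckh.
$$
\end{lemma}
\begin{proof}
For $i\ge2$ let the {\it depth} $d_i(s)$ be the first level at which $i$
is a leader at time $s$. Depths do not decrease in time, and $N_k(s)-1$
is the number of particles $i\ge2$ with $d_i(s)\le k$. Say that $i$ {\it
follows} $\pi$ up to time $s$ if, for every $j\le k$,
\begin{itemize}
\item $I_j^-\cap[0,s]$ is contained in $(e_{j-1}(i),e_j(i))$, and
\item the block of level $j$ containing $i$ is marked `tail' at all large
$j$-events in $I_j^-\cap[0,s]$.
\end{itemize}
This property is determined by the history up to time $s$. Let $Z_\pi(s)$
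be the sum of the weights $t^{-d_i(s)}$ over all $i\ge2$ that follow
$\pi$ up to time $s$ and have $d_i(s)\le k$.

We first show that, with high probability,
\begin{equation}\label{cover}
N_k(t)-1\le t^k\sum_\pi Z_\pi(t).
\end{equation}
The union of the children marked `head' at a large $j$-event, if not
empty, is the trunk of level $j$ or has the same parent as this trunk.
The probability that it is not absorbed by the trunk in less than $h$
units of time is at most $e^{-\lambda h}$. The expected number of large
$j$-events in $[0,t]$ with $j\le k$ is at most $pt^3$. So, outside an
event of probability at most $pt^3e^{-\lambda h}\le C/t$, all these
absorptions take less than $h$ units of time. Suppose that this is the
case and that $d_i(t)\le k$. Then $e_k(i)>t$. Consider the route with
$s_j=\lfloor e_j(i)\rfloor$ for $j<k$. Every $u\in I_j^-$ satisfies
$e_{j-1}(i)<u\le e_j(i)-h$. A `head' for the block of $i$ at a large
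$j$-event at such a time $u$ would force $e_j(i)<u+h$. Hence $i$ follows
this route up to time $t$, and (\ref{cover}) holds.

Now fix $\pi$ and put $z(s)=\me(Z_\pi(s)\,|\,\cE)$, so that $z(0)\le n$.
Every term of $Z_\pi$ is non-increasing, so for an upper bound we may
disregard any cause of decrease. A large $j$-event of size $x$ at a time
$s\in I_j^-$ gives
\begin{equation}\label{zjump}
z(s)\le(1-x)z(s-),
\end{equation}
because a particle can continue to follow $\pi$ only if the leader of its
block of level $j$ differs from $1$ and is marked `tail'.

Next let $s\in I_j^-$ lie between large events, write $m=e^{y(s)}$, and
consider a particle $i$ counted in $Z_\pi(s)$. It is in the trunk of
level $j-1$ and not in that of level $j$, so its depth $d$ satisfies
$j\le d\le k$.

If $d>j$, then the block of level $d-1$ containing $i$ has a leader $l$
with $1<l<i$. The depth of $i$ increases at the points of $\cP_{d,l}$
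where both $\xi_l$ and $\xi_i$ are `head'. These come at rate at least
$\lambda\ge q_j$.

If $d=j$, then $i$ leads a child of the trunk of level $j-1$. Suppose
that at least $m$ children of that trunk have smaller leaders. Then small
$j$-events increase the depth of $i$ at rate at least
$$
\int_{(0,1/t]}x\big(1-(1-x)^m\big)\nu_j(\dd x)\ \ge\ q_j-f_j(y(s))=:\kappa,
$$
since $mx(1-x)^m\le1-(1-x)^m$. The supposition fails for at most $m$
particles, each of weight at most one.

An increase of the depth multiplies the weight by at most $1/t$. As
$\kappa\le1$, we obtain for almost all $s\in I_j^-$
\begin{equation}\label{zdrift}
z'(s)\le-(1-1/t)\,\kappa^+\,(z(s)-m)\le-(\kappa-1/t)\,z(s)+e^{y(s)}.
\end{equation}
The intervals $I_j^-$ are disjoint. Integrating (\ref{zjump}) and
(\ref{zdrift}) yields
$$
z(t)\le e\Big(n\,e^{-\tilde A^-_\pi(0)}
+\int_0^te^{y(s)-\tilde A^-_\pi(s)}\,\dd s\Big).
$$
By Markov's inequality, $\sum_\pi Z_\pi(t)$ exceeds $t$ times its
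conditional mean with probability at most $1/t$. The sum has at most
$(t+2)^k$ terms, so the lemma follows from (\ref{tilde}) and
(\ref{cover}).
\end{proof}

\begin{lemma}\label{lower}
With probability at least $1-C/t$,
$$
\log N_k(t)\ge\max_{\pi\ {\rm spaced}}\,\min\Big\{\log n-A^+_\pi(0),\
\inf_{s\le t}\big(y(s)-A^+_\pi(s)\big)\Big\}-Ckh.
$$
Here the choice $y\equiv\infty$ is also allowed.
\end{lemma}
\begin{proof}
Fix $x_0\in(0,1)$ with $\nu_j([x_0,1))>0$ for all $j$. A {\it
$j$-transfer} is a $j$-event of size at least $x_0$ in which $\xi_1$ is
`head'. For large $t$ the transfers are $\cE$-measurable, and they form
Poisson processes with rates bounded away from zero. Cutting time into
pieces of length $h/2$ shows that, with probability at least $1-C/t$,
every interval $(s,s+h]$ with $s\le t$ contains a $j$-transfer for each
$j\le k$. We work on this event.

Let $\pi$ be a spaced route attaining the maximum in the lemma when $A^+$
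is replaced by $\tilde A^+$. It can be chosen $\cE$-measurably. Put
$w_0=0$. For $1\le j\le k$ let $w_j$ be the time of the first
$j$-transfer after $s_j$ if $s_j<t$, and $w_j=\infty$ otherwise. The
finite $w_j$ increase strictly, because $\pi$ is spaced. The set
$(w_{j-1},w_j)\cap(0,t]$ is contained in $I_j^+$, and their lengths
differ by at most $2h$.

For $w_{j-1}\le s<w_j$ let $M(s)$ be the number of children of the trunk
of level $j-1$. Then $M(0)=n$ and $1\le M(t)\le N_k(t)$. We estimate
$v(s)=\me(1/M(s)\,|\,\cE)$. Write ${\rm Bin}(m,x)$ for a binomial
variable and recall that
\begin{equation}\label{binom}
\me\,\frac1{1+{\rm Bin}(m,x)}\le\frac1{(m+1)x}.
\end{equation}

At a transfer time $w_j$, with size $x\ge x_0$, the new trunk of level
$j$ is formed from $1+{\rm Bin}(M(w_j-)-1,x)$ blocks. Each of them brings
at least one child. Hence $v(w_j)\le v(w_j-)/x_0$.

Inside $(w_{j-1},w_j)$ only $j$-events can decrease $M$. After a large
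$j$-event of size $x$ at time $s$, the trunk and all other children
marked `tail' are still distinct. So
$M(s)\ge1+{\rm Bin}(M(s-)-1,1-x)$, and $v(s)\le v(s-)/(1-x)$.

A small $j$-event of size $x$ changes $M$ to $M'=\min(U+1,M)$, where
$U={\rm Bin}(M,1-x)$ is the number of `tails'. By (\ref{binom}),
\begin{align*}
M\,\me\Big(\frac1{M'}\,\Big|\,M\Big)-1
&\le\frac{M}{(M+1)(1-x)}+\frac{(1-x)^M}{M+1}-1\\
&=\frac M{M+1}\Big(\frac x{1-x}-\frac{1-(1-x)^M}M\Big).
\end{align*}
The last bracket is non-negative, so the factor $M/(M+1)$ may be dropped.
We integrate the bracket over $x\le1/t$ with respect to $\nu_j$. Its
first term contributes at most $q_j+2p/t$. If $M\le e^{y(s)}$, the term
subtracted contributes at least
$$f_j(y(s))-pt\,e^{-y(s)}\ge f_j(y(s))-p/t.$$
If $M>e^{y(s)}$, we omit that term and note that
$f_j(y(s))/M\le p\,e^{-y(s)}$. Altogether, between large events,
$$
v'(s)\le\big(q_j-f_j(y(s))+3p/t\big)\,v(s)+p\,e^{-y(s)}.
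$$

We integrate these three estimates and enlarge each
$(w_{j-1},w_j)\cap(0,t]$ to $I_j^+$. Since $\tilde S_j$ is non-decreasing
and $f_j\le p$, this gives
$$
v(t)\le x_0^{-k}e^{3p+2pkh}\Big(\frac1n\,e^{\tilde A^+_\pi(0)}
+p\int_0^te^{\tilde A^+_\pi(s)-y(s)}\,\dd s\Big).
$$
By Markov's inequality, $1/M(t)\le t\,v(t)$ with conditional probability
at least $1-1/t$. An application of (\ref{tilde}) completes the proof.
\end{proof}

When $y$ is constant the two bounds take a simpler form. Put
$$\omega=\max_{j\le k}\ \sup_{s\le t}\ S_j\big((s,s+2h]\big).$$

\begin{lemma}\label{simple}
For every number $y\ge2\log t$, with probability at least $1-C/t$,
$$
\big|\log N_k(t)-(\log n-F_k(t))^+\big|\le
y+t\max_jf_j(y)+Ck(h+\omega).
$$
\end{lemma}
\begin{proof}
The set $(s_{j-1}\wedge t,s_j\wedge t]\setminus I_j^-$ is covered by two
intervals of length $h$. Hence $\sum_jS_j(I_j^-)\ge F_k(t)-2k\omega$ for
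every route. Moreover $A^-_\pi(s)\ge-t\max_jf_j(y)$. The upper bound for
$\log N_k(t)$ now follows from Lemma \ref{upper}.

For the lower bound take a subdivision $0=u_0\le\cdots\le u_k=t$ of cost
at most $F_k(t)+1$. Define a spaced route by
$s_j=\max(\lceil u_j\rceil,s_{j-1}+h)$ for $1\le j<k$. Then
$I_j^+\subset(u_{j-1},u_j]\cup(s_j-h,s_j+h]$ for $j<k$, and
$I_k^+\subset(u_{k-1},t]$. So $\sum_jS_j(I_j^+)\le F_k(t)+1+k\omega$.
Apply Lemma \ref{lower} with $y\equiv\infty$, and recall that
$N_k(t)\ge1$.
\end{proof}

\section{Absorption times}\label{abs}

In this section $k$ is fixed. Except in Proposition \ref{unequal}, all
levels have the same measure $\nu$, and $f=f_1$. Define
$$
\mu=\int_{(0,1)}|\log(1-x)|\,\nu(\dd x),\qquad
\sigma^2=\int_{(0,1)}\log^2(1-x)\,\nu(\dd x).
$$
Under the dust condition, $\sigma^2<\infty$ implies $\mu<\infty$. Since
$f\le p<\mu$, for finite $\mu$ we may set
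$$
b_n=\int_0^{\log n}\frac{\dd y}{\mu-f(y)}\ \sim\ \frac{\log n}\mu .
$$

By a GUE matrix we mean a Hermitian matrix whose entries on and above the
diagonal are independent centered Gaussian variables with
$\me|H_{ij}|^2=1$, real on the diagonal and circularly symmetric complex
above it. Let $G_j$ be the largest eigenvalue of its upper left
$j\times j$ corner. Baryshnikov \cite{Bar} proved that, for independent
standard Brownian motions $B=(B_1,B_2,\ldots)$,
\begin{equation}\label{gue}
\big(L_1(B;1),\ldots,L_k(B;1)\big)\ \stackrel d=\ (G_1,\ldots,G_k).
\end{equation}

\begin{thm}\label{fixed}
As $n\to\infty$, the following limit relations hold.
\begin{enumerate}
\item[\rm(1)] If $\sigma^2<\infty$ and
$a_n=(\sigma^2\mu^{-3}\log n)^{1/2}$, then
$$
\Big(\frac{\tau_{n,j}-b_n}{a_n}\Big)_{j\le k}\ \Rightarrow\ (G_j)_{j\le k}.
$$
\item[\rm(2)] Let $\mu<\infty$ and $\sigma^2=\infty$. Suppose that
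$(\mu r-S_1(r))/c(r)\Rightarrow Y_1(1)$ as $r\to\infty$, where $c(r)>0$
and $Y_1$ is a non-degenerate stable L\'evy process of index
$\alpha\in(1,2]$. Let $Y=(Y_1,Y_2,\ldots)$ consist of independent copies
of $Y_1$. Then, for $a_n=c(b_n)/\mu$,
$$
\Big(\frac{\tau_{n,j}-b_n}{a_n}\Big)_{j\le k}\ \Rightarrow\
\big(L_j(Y;1)\big)_{j\le k}.
$$
If $Y_1(1)$ is standard normal, this limit is again $(G_j)_{j\le k}$.
\item[\rm(3)] Suppose that $y\mapsto\nu((1-e^{-y},1))$ varies regularly
at infinity with index $-\alpha$, where $0<\alpha<1$. Let
$W=(W_1,W_2,\ldots)$ be independent driftless subordinators with L\'evy
tail $y^{-\alpha}$. Then, for $a_n=1/\nu((1-1/n,1))$,
$$
\tau_{n,k}/a_n\ \Rightarrow\ \big(-L_k(-W;1)\big)^{-\alpha}.
$$
\end{enumerate}
\end{thm}

In the stable cases $\omega$ is not negligible, so we need to know that
small displacements of the intervals do not affect $L_k$ in the limit. A
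system of intervals $(\alpha_j,\beta_j]$ with $\alpha_j\le\beta_j$,
$j\le k$, is called {\it $\eta$-close} to a subdivision
$0=s_0\le\cdots\le s_k=u$ if $|\alpha_j-s_{j-1}|\le\eta$ and
$|\beta_j-s_j|\le\eta$ for all $j$.

\begin{lemma}\label{cont}
Let $\varphi_{n,j}\to\varphi_j$ in the Skorokhod space $D[0,\infty)$ for
$j\le k$. Assume that the $\varphi_j$ have no positive jumps, that no two
of them jump at the same time, and that all are continuous at $u>0$. Let
$\eta_n\to0$, and let $\mathcal C_n$ be a family of systems of intervals
in $[0,\infty)$. Assume that each member of $\mathcal C_n$ is
$\eta_n$-close to some subdivision of $[0,u]$, and that for each
subdivision some member is $\eta_n$-close to it. Then
$$
\sup_{\mathcal C_n}\ \sum_{j=1}^k\varphi_{n,j}\big((\alpha_j,\beta_j]\big)
\ \to\ L_k(\varphi;u).
$$
\end{lemma}
\begin{proof}
By right-continuity, $L_k(\varphi;u)$ is unchanged if we admit only
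subdivisions consisting of continuity points of all the $\varphi_j$. For
such a subdivision the sums over $\eta_n$-close systems converge to its
value. So the lower limit is at least $L_k(\varphi;u)$.

For the upper limit take nearly optimal systems, and pass to a
subsequence along which their endpoints converge to a subdivision
$(s_j)$. As there are no positive jumps in the limit, Skorokhod
convergence bounds the upper limit of the $j$th term by $0$ if
$s_{j-1}=s_j$, and by $\varphi_j(s_j-)-\varphi_j(s_{j-1})$ otherwise.
Whenever $s_{j-1}<s_j$ and $\varphi_j$ jumps at $s_j$, move all points of
the subdivision that equal $s_j$ to $s_j-\varepsilon$. The other
functions are continuous at $s_j$. Thus, as $\varepsilon\downarrow0$, the
value of the modified subdivision tends to the sum of our bounds, which
is therefore at most $L_k(\varphi;u)$.
\end{proof}

If $r\to\infty$ and $t/r\to u$, then, after division of time by $r$, the
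lemma applies to three families: the systems $(I_j^-)$ of all routes, the
systems $(I_j^+)$ of all spaced routes, and all subdivisions of $[0,t]$.
Here an empty interval is represented by
$\alpha_j=\beta_j=s_{j-1}\wedge t$. One can take
$\eta_n=O(h/r+|t/r-u|)$.

\begin{proof}[Proof of Theorem \ref{fixed}]
Cases (1) and (2). In case (1) put $c(r)=\sigma\sqrt r$ and $Y=B$. Write
$r=b_n$, $c=c(r)$ and $V_j(s)=\mu s-S_j(s)$. In both cases
$\sqrt r=O(c)$ and $c=o(r)$, and the L\'evy processes $V_j(r\,\cdot)/c$
converge weakly in $D[0,\infty)$ to the $Y_j$. For each fixed $u$ the
paths of $Y$ almost surely satisfy the assumptions of Lemma \ref{cont}.

Set $f(y)=0$ for $y<0$, and define $\rho$ by
$\int_{\rho(s)}^{\log n}(\mu-f(y))^{-1}\dd y=s$. Thus $\rho(0)=\log n$,
$\rho(r)=0$ and $\rho'=-\mu+f(\rho)\le-(\mu-p)$ for $s\ne r$. We claim
that
\begin{equation}\label{blocks}
\log N_k(t)=\big(\rho(t)+L_k(V;t)\big)^++o_P(c)
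\end{equation}
whenever $t/r\to u\in(0,1]$ and $t\le r+O(c)$.

Fix $K>0$ so large that $\rho(t)\ge-Kc$. We use Lemma \ref{upper} with
$y=y^-$ and Lemma \ref{lower} with $y=y^+$, where
$$y^\pm(s)=\max\big(\rho(s)\pm Kc,\ r^{1/4}\big).$$
Let $g=Kc+r^{1/4}$. Substitute $w=\rho(s)$ and split the range of $w$ at
$g$. Since $f$ decreases to zero on $[0,\infty)$,
\begin{align*}
(\mu-p)\int_0^t\big|f(y^\pm(s))-f(\rho(s))\big|\,\dd s
&\le Kc\,f(r^{1/4})+(g+Kc)f(r^{1/4})+\int_0^gf(w)\,\dd w\\
&=o(c).
\end{align*}
The sum of the indicators of the $I_j^\pm$ differs from the indicator of
$(0,t]$ by $O(h)=o(c)$ in $L^1$. Consequently, uniformly in $\pi$ and
$s$,
\begin{equation}\label{cost}
-A_\pi^\pm(s)=\rho(t)-\rho(s)+\sum_{j=1}^kV_j\big(I_j^\pm\cap(s,t]\big)+o(c).
\end{equation}
Let $L^-$ be the maximum of $\sum_jV_j(I_j^-)$ over all routes, and $L^+$
the maximum of $\sum_jV_j(I_j^+)$ over spaced routes. Lemma \ref{cont}
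and the Skorokhod representation theorem give $L^\pm=L_k(V;t)+o_P(c)$.

Consider the event that $|V_j|\le Kc/(4k)$ on $[0,t]$ for all $j\le k$.
On it the sum in (\ref{cost}) is at most $Kc/2$ in absolute value. Since
$y^+\ge\rho+Kc$, we get
$$y^+(s)-A^+_\pi(s)\ge\log n-A^+_\pi(0)-o(c).$$
So Lemma \ref{lower} yields $\log N_k(t)\ge(\rho(t)+L^+)^+-o(c)$. In the
same way,
$$y^-(s)-A^-_\pi(s)\le\log n-A^-_\pi(0)+o(c)$$
at those $s$ where $y^-(s)=\rho(s)-Kc$. At the remaining $s$ we have
$\rho(s)\le g$, hence $t-s=O(c)$ and
$$y^-(s)-A^-_\pi(s)\le r^{1/4}+(t-s)f(r^{1/4})=o(c).$$
So Lemma \ref{upper} yields $\log N_k(t)\le(\rho(t)+L^-)^++o(c)$. Both
bounds hold on our event outside a set of probability $O(1/t)$. For large
$K$ the probability of the event is close to one uniformly in large $n$,
and (\ref{blocks}) follows.

Now take $t=r+zc/\mu$ with fixed $z\in\mr$. Then $\rho(t)=-zc+o(c)$,
because $\int_0^{|z|c}f(w)\,\dd w=o(c)$. By Lemma \ref{cont},
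$L_k(V;t)=L_k(V;r)+o_P(c)$. Hence Lemma \ref{invert} applies with
$\zeta_n=L_k(V;r)/c-z$. The sequence $L_k(V;r)/c$ is tight, so letting
$z$ run through a fine finite grid we conclude that
$$
\frac{\tau_{n,k}-b_n}{c/\mu}-\frac{L_k(V;r)}c\ \to\ 0
\quad\text{in probability}.
$$
The same holds with any $j\le k$ in place of $k$. By Lemma \ref{cont} the
vector $(L_j(V;r)/c)_{j\le k}$ converges weakly to $(L_j(Y;1))_{j\le k}$.
This proves (2). It also proves (1), in view of (\ref{gue}) and
$c/\mu\sim a_n$.

Case (3). Put $r=a_n$. Then $r\to\infty$, $r=o(\log n)$, and
$S_j(r\,\cdot)/\log n$ converges weakly to $W_j$. Let $\Phi=-L_k(-W;1)$.
This variable is positive, because the $W_j$ increase strictly and every
subdivision of $[0,1]$ has an interval of length at least $1/k$.

Fix $u>0$ and put $t=ur$. Let $F^-$ and $F^+$ be the minima of
$\sum_jS_j(I_j^-)$ over all routes and of $\sum_jS_j(I_j^+)$ over spaced
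routes. By Lemma \ref{cont} and self-similarity,
$F^\pm/\log n\Rightarrow u^{1/\alpha}\Phi$. Lemma \ref{lower} with
$y\equiv\infty$ and Lemma \ref{upper} with $y\equiv2\log t$ show that,
with probability tending to one,
$$
\log n-F^+-o(r)\le\log N_k(t)\le(\log n-F^-)^++o(r).
$$
The first inequality gives
$\liminf\mmp(\tau_{n,k}>ur)\ge\mmp(u^{1/\alpha}\Phi<1)$. The second,
with the estimate in the proof of Lemma \ref{invert}, gives
$\liminf\mmp(\tau_{n,k}\le(u+\varepsilon)r)\ge\mmp(u^{1/\alpha}\Phi>1)$
for every $\varepsilon>0$. Hence
$\tau_{n,k}/r\Rightarrow\Phi^{-\alpha}$.
\end{proof}

\noindent{\bf Remark.} Relation (\ref{blocks}) also describes the number
of ancestors before absorption. In case (1) the finite-dimensional
distributions of
$$\frac{\log N_k(ub_n)-\rho(ub_n)}{\sigma\sqrt{b_n}},\qquad 0<u<1,$$
converge to those of $L_k(B;u)$. By \cite{OCoYor}, the latter process is
distributed as the largest eigenvalue of a Brownian motion on $k\times k$
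Hermitian matrices.

\begin{example}\label{beta}
\rm Let $\nu(\dd x)=c\,x^{a-3}(1-x)^{b-1}\dd x$ with $a>1$ and $b,c>0$.
Then $\sigma^2<\infty$ and $f$ decays exponentially, so part (1) holds
with $b_n$ replaced by $\mu^{-1}\log n$. For the uniform measure
$\nu(\dd x)=\dd x$ we have $\mu=1$ and $\sigma^2=2$, and therefore
$$(\tau_{n,k}-\log n)/\sqrt{2\log n}\ \Rightarrow\ G_k.$$
The height of the species tree has the standard normal limit $G_1$. The
height of the gene tree has the non-Gaussian limit $G_2$. Diagonalizing a
$2\times2$ matrix shows that $\sqrt2\,G_2$ is distributed as the sum of a
standard normal variable and the length of an independent standard normal
vector in $\mr^3$.
\end{example}

In the multispecies model some gene lineages are still separate when the
root of the species tree is reached. Their number, and the number of the
so-called deep collisions that unite them, can be read off Theorem
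\ref{fixed}.

\begin{assertion}\label{deep}
Let $\sigma^2<\infty$, $k\ge2$ and $U_n=N_k(\tau_{n,k-1})$. Then, with
$a_n$ as in part {\rm(1)} of Theorem \ref{fixed},
$$(\mu a_n)^{-1}\log U_n\ \Rightarrow\ G_k-G_{k-1}.$$
If moreover $\nu$ is a probability measure satisfying the standing
assumptions of {\rm\cite{GIM}}, then the number of collisions of level
$k$ after time $\tau_{n,k-1}$, divided by $a_n$, has the same limit.
\end{assertion}
\begin{proof}
After the stopping time $\tau_{n,k-1}$, level $k$ is an ordinary
coalescent started from $U_n$ blocks. Its duration, divided by $a_n$,
converges weakly to $G_k-G_{k-1}$, which is almost surely positive. So
$U_n\to\infty$ in probability. The absorption time of an ordinary
coalescent started from $m$ blocks, divided by $\log m$, tends to $1/\mu$
in probability, by Theorem \ref{fixed} with $k=1$. This gives the first
claim. The assumptions of \cite{GIM} are that
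$\int|\log x|\,\nu(\dd x)<\infty$ and that the support of $\nu$ does not
lie in a sequence $(1-\delta\gamma^m)_{m\ge0}$ with $\delta>0$,
$0<\gamma<1$. Under them the number of collisions obeys the same law of
large numbers \cite[Theorem 3.1]{GIM}, which gives the second claim.
\end{proof}

If the levels have different measures, only the slowest ones are visible
in the limit. Let $\mu_j$ and $\sigma_j^2$ be the logarithmic moments of
$\nu_j$.

\begin{assertion}\label{unequal}
Assume that $\sigma_j^2<\infty$ and $\int x|\log x|\,\nu_j(\dd x)<\infty$
for $j\le k$. Let $\mu=\min_{j\le k}\mu_j$, and let $j_1<\cdots<j_d$ be
the levels at which the minimum is attained. Then
$$
\frac{\tau_{n,k}-\mu^{-1}\log n}{(\mu^{-3}\log n)^{1/2}}\ \Rightarrow\
L_d\big((\sigma_{j_1}B_1,\ldots,\sigma_{j_d}B_d);1\big).
$$
\end{assertion}
\begin{proof}
Put $r=\mu^{-1}\log n$ and $t=r+z\sqrt r/\mu$. From
$f_j(y)\le\int\min(x,e^{-y})\,\nu_j(\dd x)$ we see that $f_j$ is
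integrable. Being monotone, it is $o(1/y)$. So we can choose
$y=o(\sqrt r)$ with $y\ge2\log t$ and $tf_j(y)=o(\sqrt r)$ for all
$j\le k$. The processes $\varphi_{n,j}(s)=(\mu_jrs-S_j(rs))/\sqrt r$
converge weakly to independent Brownian motions with variances
$\sigma_j^2$; in particular $\omega=o_P(\sqrt r)$. Levels beyond $k$ play
no role, so Lemma \ref{simple} gives
$\log N_k(t)=\sqrt r\,(\zeta_n^++o_P(1))$, where
$$
\zeta_n=-z+\sup\sum_{j=1}^k\Big(\varphi_{n,j}\big((s_{j-1},s_j]\big)
-(\mu_j-\mu)\sqrt r\,(s_j-s_{j-1})\Big),
$$
with the supremum over subdivisions of $[0,t/r]$. In a Skorokhod
representation the $\varphi_{n,j}$ converge locally uniformly to
continuous limits. A nearly optimal subdivision gives length
$O(r^{-1/2})$ to each level with $\mu_j>\mu$, and length zero is
admissible. Hence $\zeta_n+z$ converges weakly to the asserted limit, and
Lemma \ref{invert} finishes the proof.
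\end{proof}

\section{Growing number of levels}\label{grow}

Again let all levels have the same measure $\nu$, and let
$a_n=(\sigma^2\mu^{-3}\log n)^{1/2}$. Denote by $\cA$ the Airy process
\cite{PraSpo}. It is stationary and reversible, and its marginal
distribution is the GUE Tracy--Widom law \cite{TraWid}, the limit law of
$k^{1/6}(G_k-2\sqrt k)$.

\begin{thm}\label{many}
Assume that, for some $\beta\in(0,1)$,
\begin{equation}\label{moment}
\int_{(0,1)}x^{1-\beta}(1-x)^{-\beta}\,\nu(\dd x)<\infty.
\end{equation}
Let $k=k_n\to\infty$ with $k^{7/6}\log\log n=o(\sqrt{\log n})$, and put
$j(w)=k+\lfloor2wk^{2/3}\rfloor$. Then the finite-dimensional
distributions of
$$
k^{1/6}\Big(\frac{\tau_{n,j(w)}-\mu^{-1}\log n}{a_n}-2\sqrt{j(w)}\Big),
\qquad w\in\mr,
$$
converge to those of $\cA$. In particular, taking $w=0$, the absorption
time $\tau_{n,k}$ has GUE Tracy--Widom fluctuations on the scale
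$a_nk^{-1/6}$.
\end{thm}
\begin{proof}
Put $r=\mu^{-1}\log n$ and $c=\sigma\sqrt r\,k^{-1/6}$. Then
$a_n=\sigma\sqrt r/\mu$, and the growth condition reads $k\log r=o(c)$.
Fix $w,z\in\mr$ and write
$$j=j(w),\qquad t=r+a_n\big(2\sqrt j+zk^{-1/6}\big),\qquad T=t/r.$$

By (\ref{moment}), $f(y)\le\int\min(x,e^{-y})\,\nu(\dd x)\le Ce^{-\beta y}$
and $\me e^{\beta S_1(1)}<\infty$. Chernoff's inequality and a union
bound show that, with probability tending to one, all increments of
$S_1,\ldots,S_{2k}$ over intervals of length $2h$ in $[0,3r]$ are at most
$C\log r$. Lemma \ref{simple} with $y=(2/\beta)\log t$ therefore gives
\begin{equation}\label{manyblocks}
\log N_j(t)=\big(\log n-\mu t+L_j(V;t)\big)^++O_P(k\log r),
\end{equation}
where $V_i(s)=\mu s-S_i(s)$ as before.

The theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} couples a
centered random walk whose steps have an exponential moment with a
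Brownian motion of the same variance. In this coupling the distance over
the first $m$ steps exceeds $C\log m+x$ with probability at most
$Ce^{-x/C}$. We apply it independently to $V_1,\ldots,V_{2k}$ at integer
times. The oscillations of all the processes over unit intervals in
$[0,2r]$ are $O_P(\log r)$ simultaneously. On an enlarged probability
space we thus obtain independent standard Brownian motions $B_i$,
depending on $n$, with
$$
\max_{i\le2k}\ \sup_{s\le2}\big|V_i(rs)-\sigma\sqrt r\,B_i(s)\big|
=O_P(\log r).
$$
Hence $L_j(V;t)=\sigma\sqrt r\,L_j(B;T)+O_P(k\log r)$, and
(\ref{manyblocks}) becomes
\begin{equation}\label{zeta}
\log N_j(t)=c\,(\zeta_n^++o_P(1)),\qquad
\zeta_n=k^{1/6}\big(L_j(B;T)-2\sqrt j\big)-z.
\end{equation}

Dauvergne, Ortmann and Vir\'ag \cite[Theorem 1.5]{DOV} proved that the
random functions
$$
(\gamma,v)\ \mapsto\ k^{1/6}\Big(L_{\lfloor vk\rfloor+1}
\big(B;v+2\gamma k^{-1/3}\big)-2v\sqrt k-2\gamma k^{1/6}\Big)
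$$
converge weakly, uniformly on compact subsets of $\mr\times(0,\infty)$,
to a continuous function $\mathcal L(\gamma,v)$ such that
$\mathcal L(\gamma,1)+\gamma^2$ is an Airy process. We evaluate them at
$v=(j-1)/k$ and $\gamma=(T-v)k^{1/3}/2$. Since
$T-1=O(\sqrt{k/r})=o(k^{-2/3})$, we have $v\to1$ and $\gamma\to-w$. The
centering equals
\begin{align*}
2v\sqrt k+2\gamma k^{1/6}=(T+v)\sqrt k
&=2\sqrt{T(j-1)}+\sqrt k\,\big(\sqrt T-\sqrt v\big)^2\\
&=2\sqrt j+(w^2+o(1))\,k^{-1/6}.
\end{align*}
So $\zeta_n\Rightarrow\mathcal L(-w,1)+w^2-z$, jointly for any finite set
of pairs $(w,z)$. By reversibility, $\mathcal L(-w,1)+w^2$ is an Airy
process in $w$. Its marginal laws are continuous, and the theorem follows
from (\ref{zeta}) and Lemma \ref{invert}.
\end{proof}

\begin{example}
\rm Condition (\ref{moment}) holds for all the beta measures of Example
\ref{beta}, with any $\beta<\min(a-1,b,1)$, and for every finite measure
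with compact support in $(0,1)$. For these coalescents Theorem \ref{many}
applies to $k=\lfloor(\log n)^\theta\rfloor$ with any $0<\theta<3/7$.
\end{example}

The exponent $3/7$ is the one reached for last passage percolation in
\cite{BodMar}. We have no limit law for a fixed measure $\nu$ and larger
$k$. If $\nu$ is allowed to concentrate near $1$, however, the delays in
the trunk disappear and the percolation problem becomes exactly solvable.
Let $\ell_{m,k}$ be the largest eigenvalue of the Wishart matrix $HH^*$,
where $H$ is a $k\times m$ matrix of independent standard complex
Gaussian variables.

\begin{thm}\label{wishart}
Let $m=m_n$ and $k=k_n$ be positive integers with
$m(m+k)\le\frac12\log n$. Let $\nu$ be the unit mass at $1-\varepsilon$,
where $\varepsilon=n^{-2/(2m-1)}$. Then the total variation distance
between the laws of $\tau_{n,k}$ and $\ell_{m,k}$ tends to zero. In
particular, if $m=k\to\infty$, then
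$$\frac{\tau_{n,k}-4k}{2^{4/3}k^{1/3}}\ \Rightarrow\ \cA(0).$$
\end{thm}
\begin{proof}
The times of the $j$-events form independent unit Poisson processes. Put
$T(0,j)=T(l,0)=0$, and let $T(l,j)$ be the time of the first $j$-event
after $\max(T(l-1,j),T(l,j-1))$. These are the departure times from
exponential queues in series. By lack of memory the waiting times in the
recursion are independent standard exponential variables, so $T(m,k)$ is
the last passage time across an $m\times k$ array of such variables. In
particular $\me T(m,k)\le mk$. Johansson \cite[Proposition 1.4 and
Theorem 1.6]{Joh} showed that $T(m,k)$ has the law of $\ell_{m,k}$, and
that $(T(k,k)-4k)/(2^{4/3}k^{1/3})\Rightarrow\cA(0)$. It remains to prove
that $\mmp(\tau_{n,k}\ne T(m,k))\to0$.

Attach to each particle $i\ge2$ a walk that starts on line $1$. While on
line $j$, it passes to line $j+1$ at the first $j$-event for which
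$\xi_i$ is `head'. The marks successively read by the walks are
independent of each other and of the event times, and each is `tail' with
probability $\varepsilon$. As long as $\xi_1$ has been `head' in all
$j$-events with $j\le k$, every block of these levels other than a trunk
is a singleton. During that period particle $i$ enters the trunk of level
$j$ exactly when its walk leaves line $j$.

A walk that reads fewer than $l$ `tails' on the first $j$ lines leaves
line $j$ by time $T(l,j)$. Indeed, if $d$ of these `tails' are read on
line $j$, then by induction the walk arrives there by time $T(l-d,j-1)$,
and $T(l-d,j),\ldots,T(l,j)$ are the times of $d+1$ later $j$-events.
Conversely, trace the maxima in the recursion back from $(m,k)$ to
$(1,1)$. This produces a word of $m-1$ `tails' and $k$ `heads', depending
only on the event times, such that a walk reading this word leaves line
$k$ exactly at time $T(m,k)$.

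Thus $\tau_{n,k}=T(m,k)$ unless one of three things happens: $\xi_1$ is
`tail' in some $j$-event with $j\le k$ up to time $T(m,k)$; some walk
reads at least $m$ `tails' among its first $m+k-1$ marks; or no walk
reads the word above. Using Wald's identity for the first of these, we
get
$$
\mmp(\tau_{n,k}\ne T(m,k))\le\varepsilon mk^2+n\,2^{m+k}\varepsilon^m
+\exp\big(-(n-1)\varepsilon^{m-1}(1-\varepsilon)^k\big).
$$
Here $n\varepsilon^m=\varepsilon^{1/2}$ and
$n\varepsilon^{m-1}=\varepsilon^{-1/2}$. Furthermore
$\varepsilon^{1/2}\le\exp(-\log n/(2m))$, which tends to zero and is at
most $e^{-(m+k)}$. So all three terms tend to zero.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ABC}{\sc Auffinger, A., Baik, J., and Corwin, I.} (2012).
Universality for directed polymers in thin rectangles. arXiv:1204.4445.

\bibitem{BaiSui}{\sc Baik, J. and Suidan, T.M.} (2005). A GUE central
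limit theorem and universality of directed first and last passage site
percolation. {\em Int. Math. Res. Not.} {\bf 2005}, 325--337.

\bibitem{BarCor}{\sc Barraquand, G. and Corwin, I.} (2017). Random-walk
in Beta-distributed random environment. {\em Probab. Theory Relat.
Fields} {\bf 167}, 1057--1116.

\bibitem{Bar}{\sc Baryshnikov, Yu.} (2001). GUEs and queues. {\em Probab.
Theory Relat. Fields} {\bf 119}, 256--274.

\bibitem{BDLS}{\sc Blancas, A., Duchamps, J.-J., Lambert, A., and
Siri-J\'egousse, A.} (2018). Trees within trees: simple nested
coalescents. {\em Electron. J. Probab.} {\bf 23}, paper 94.

\bibitem{BRSS}{\sc Blancas, A., Rogers, T., Schweinsberg, J., and
Siri-J\'egousse, A.} (2019). The nested Kingman coalescent: speed of
coming down from infinity. {\em Ann. Appl. Probab.} {\bf 29}, 1808--1836.

\bibitem{BodMar}{\sc Bodineau, T. and Martin, J.B.} (2005). A
universality property for last-passage percolation paths close to the
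axis. {\em Electron. Commun. Probab.} {\bf 10}, 105--112.

\bibitem{DOV}{\sc Dauvergne, D., Ortmann, J., and Vir\'ag, B.} (2022).
The directed landscape. {\em Acta Math.} {\bf 229}, 201--285.

\bibitem{GlyWhi}{\sc Glynn, P.W. and Whitt, W.} (1991). Departures from
many queues in series. {\em Ann. Appl. Probab.} {\bf 1}, 546--572.

\bibitem{GIMa}{\sc Gnedin, A., Iksanov, A., and Marynych, A.} (2011). On
$\Lambda$-coalescents with dust component. {\em J. Appl. Probab.}
{\bf 48}, 1133--1151.

\bibitem{GIM}{\sc Gnedin, A., Iksanov, A., and M\"ohle, M.} (2008). On
asymptotics of exchangeable coalescents with multiple collisions.
{\em J. Appl. Probab.} {\bf 45}, 1186--1195.

\bibitem{GolMar}{\sc Goldschmidt, C. and Martin, J.B.} (2005). Random
recursive trees and the Bolthausen--Sznitman coalescent. {\em Electron.
J. Probab.} {\bf 10}, 718--745.

\bibitem{GTW}{\sc Gravner, J., Tracy, C.A., and Widom, H.} (2001). Limit
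theorems for height fluctuations in a class of discrete space and time
growth models. {\em J. Stat. Phys.} {\bf 102}, 1085--1132.

\bibitem{Joh}{\sc Johansson, K.} (2000). Shape fluctuations and random
matrices. {\em Commun. Math. Phys.} {\bf 209}, 437--476.

\bibitem{KSW}{\sc Kersting, G., Schweinsberg, J., and Wakolbinger, A.}
(2018). The size of the last merger and time reversal in
$\Lambda$-coalescents. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 54}, 1527--1555.

\bibitem{KW}{\sc Kersting, G. and Wakolbinger, A.} (2017). On the time to
absorption in $\Lambda$-coalescents. arXiv:1712.07553.

\bibitem{KMT}{\sc Koml\'os, J., Major, P., and Tusn\'ady, G.} (1976). An
approximation of partial sums of independent RV's, and the sample DF. II.
{\em Z. Wahrsch. Verw. Gebiete} {\bf 34}, 33--58.

\bibitem{LamSch}{\sc Lambert, A. and Schertzer, E.} (2020).
Coagulation-transport equations and the nested coalescents. {\em Probab.
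Theory Relat. Fields} {\bf 176}, 77--147.

\bibitem{McKZha}{\sc McKeown, S. and Zhang, X.} (2025). Near-the-axis
universality in last passage percolation. arXiv:2509.25059.

\bibitem{OCoYor}{\sc O'Connell, N. and Yor, M.} (2002). A representation
for non-colliding random walks. {\em Electron. Commun. Probab.} {\bf 7},
1--12.

\bibitem{Pit}{\sc Pitman, J.} (1999). Coalescents with multiple
collisions. {\em Ann. Probab.} {\bf 27}, 1870--1902.

\bibitem{PraSpo}{\sc Pr\"ahofer, M. and Spohn, H.} (2002). Scale
invariance of the PNG droplet and the Airy process. {\em J. Stat. Phys.}
{\bf 108}, 1071--1106.

\bibitem{Sag}{\sc Sagitov, S.} (1999). The general coalescent with
asynchronous mergers of ancestral lines. {\em J. Appl. Probab.} {\bf 36},
1116--1125.

\bibitem{Schw}{\sc Schweinsberg, J.} (2000). A necessary and sufficient
condition for the $\Lambda$-coalescent to come down from infinity.
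{\em Electron. Commun. Probab.} {\bf 5}, 1--11.

\bibitem{TraWid}{\sc Tracy, C.A. and Widom, H.} (1994). Level-spacing
distributions and the Airy kernel. {\em Commun. Math. Phys.} {\bf 159},
151--174.

\end{thebibliography}
\end{document}
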